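\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sg}{\mathbb{D}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\dv}{div}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\newtheorem{main}{Theorem}

\title[Surfactant-driven waves at critical regularity]{Stability of surfactant-driven surface waves at critical regularity, with or without surface diffusion}
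\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a viscous incompressible fluid layer whose free surface carries an insoluble surfactant. Kim and Tice proved that the flat equilibrium is stable when the layer is periodic, the surfactant diffuses, and the perturbation of velocity, surface and concentration is small in $H^2\times H^3\times H^2$. We prove stability without surface diffusion, in periodic or infinite layers, for perturbations that are small only in the scaling-critical space $B^{1/2}_{2,1}\times B^2_{2,1}\times B^1_{2,1}$. The estimates are uniform as the diffusivity tends to zero, and we justify this limit with a rate. Solutions decay exponentially in the periodic case, and algebraically in the infinite case if the surface data are also small in $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Surfactant-driven flows}

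A surfactant lowers the tension of the interface on which it sits. When it is unevenly spread, the resulting Marangoni stress drags the fluid along the interface. Kim and Tice \cite{KT} proved that a horizontally periodic layer with an insoluble surfactant returns exponentially fast to equilibrium after a small perturbation in $H^2\times H^3\times H^2$ that satisfies a compatibility condition on the stress. Tice and Wu \cite{TW} extended this to soluble surfactants. Earlier results on two-phase flows are due to Bothe, Pr\"uss and Simonett \cite{BPS} and to Bothe and Pr\"uss \cite{BP}.

In \cite{KT,TW} the surface diffusivity $\gamma$ is positive. The argument of \cite{KT} controls the concentration through a dissipation term proportional to $\gamma$, so it degenerates as $\gamma\to0$. Surface diffusion is nevertheless often negligible in practice. For a flat interface over a Stokes flow the case $\gamma=0$ reduces to a nonlocal transport equation in which the Marangoni stress acts as a dissipation of order one \cite{TSJ,Cr}. We will exploit this effect in the full free boundary problem.

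For constant surface tension, global existence and decay go back to Beale \cite{B2}, Beale and Nishida \cite{BN}, and Nishida, Teramoto and Yoshihara \cite{NTY}. Critical Besov spaces have been reached near a half-space and without surface tension, by means of maximal $L^1$ regularity \cite{DHMT,OS,SW}. In a layer without surface tension, Gui and Li \cite{GL} constructed local solutions whose surface is in $H^s$, $s>2$. We know of no earlier result at critical regularity that includes surface tension, nor of a global result for the full surfactant problem with $\gamma=0$.

\subsection{Formulation of equations}

Let $\Sigma=\Sigma_1\times\Sigma_2$, where each factor is $\R$ or a circle $\R/\ell_i\mathbb Z$. The fluid fills $\Omega(t)=\{y\in\Sigma\times\R:-b<y_3<\eta(y_*,t)\}$, with top $\Gamma(t)$ and bottom $\Sigma_b$. A star marks horizontal components and operators. With unit viscosity, the velocity $u$, pressure $p$ and concentration $\tilde c:\Sigma\to\R$ obey
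\begin{equation}\label{euler}
\begin{cases}
\dt u+u\cdot\nabla u+\nabla p=\Delta u,\quad \dv u=0&\text{in }\Omega(t),\\
(pI-\sg u)\nu=g\eta\nu-\sigma(\tilde c)H\nu-\nabla_\Gamma\sigma(\tilde c)&\text{on }\Gamma(t),\\
\dt\eta+u_*\cdot\nabla_*\eta=u_3&\text{on }\Gamma(t),\\
\dt\tilde c+u_*\cdot\nabla_*\tilde c+\tilde c\,\dv_\Gamma u=\gamma\Delta_\Gamma\tilde c&\text{on }\Gamma(t),\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
Here $\sg u=\nabla u+\nabla u^T$, $\nu$ is the outer unit normal, and $H=\dv_*(\nabla_*\eta/\sqrt{1+|\nabla_*\eta|^2})$.

We perturb the equilibrium $u=0$, $\eta=0$, $\tilde c=c_0>0$. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta_*$ if $\Sigma$ is compact, and let $\lambda_1=0$ otherwise. We fix an arbitrary $\bar\gamma<\infty$ and assume that $\sigma$ is $C^3$ near $c_0$ and that
\begin{equation}\label{hyp}
\sigma_0:=\sigma(c_0)>0,\qquad \kappa:=-\sigma'(c_0)>0,\qquad g+\sigma_0\lambda_1>0,\qquad 0\le\gamma\le\bar\gamma .
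\end{equation}

\subsection{Energy-dissipation structure and conserved quantities}

Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(s)=-\sigma'(c_0+s)/(c_0+s)$. The free energy of \cite{KT}, measured from equilibrium, is
\begin{equation}\label{energy}
\E=\frac12\int_{\Omega(t)}|u|^2+\int_\Sigma\Big(\frac g2\eta^2+\sigma_0\big(\sqrt{1+|\nabla_*\eta|^2}-1\big)\Big)+\int_{\Gamma(t)}\psi(\tilde c-c_0).
\end{equation}
It is nonincreasing in time. When $\Sigma$ is compact, fluid volume and surfactant mass are conserved, and we always normalize the data so that
\begin{equation}\label{mass}
\int_\Sigma\eta=0,\qquad\int_{\Gamma(t)}\tilde c=c_0|\Sigma| .
\end{equation}

\subsection{Reformulation}

Let $k$ be the horizontal frequency and $\Lambda=(1-\Delta_*)^{1/2}$. For $N=1,2,4,\dots$ let $P_N$ be the Fourier projection onto $\{N\le(1+|k|^2)^{1/2}<2N\}$. Fix $\chi\in C_c^\infty((-b,0])$ equal to $1$ near $0$. We extend functions from $\Sigma$ to $\Omega=\Sigma\times(-b,0)$ by
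\[
Ef=\sum_N\chi(Nx_3)P_Nf .
\]
We parametrize $\Gamma(t)$ by $X=(x_*,0)+\zeta(x_*,t)$ with $\zeta\in\R^3$. The tangential motion of $X$ is ours to choose, and we require
\[
\dt X+(w\cdot\nabla_*)X=u,\qquad w:=\Lambda\zeta_*,\qquad \zeta(0)=(0,0,\eta^0).
\]
Put $\Phi=\mathrm{id}+E\zeta$, $\A=(D\Phi)^{-T}$ and $J=\det D\Phi$. As usual $\nabla_\A=\A\nabla$, and $\dv_\A,\Delta_\A,\sg_\A$ are formed from $\nabla_\A$. On $\Sigma$ set
\[
m_{ij}=\p_iX\cdot\p_jX,\qquad (m^{ij})=(m_{ij})^{-1},\qquad J_\Gamma=\sqrt{\det m},\qquad J_*=\det D_*X_* .
\]
Then $H=m^{ij}\p_i\p_j\zeta\cdot\nu$ and $\dv_\Gamma u=m^{ij}\p_iX\cdot\p_ju$. We keep the names $u,p$ for $u\circ\Phi$ and $p\circ\Phi$, and we let $c=\tilde c\circ X_*-c_0$. The system becomes
\begin{equation}\label{ale}
\begin{cases}
\dt u+(u-\dt\Phi)\cdot\nabla_\A u-\Delta_\A u+\nabla_\A p=0,\quad\dv_\A u=0&\text{in }\Omega,\\
(\sg_\A u\,\nu)\cdot\p_iX=\p_i\sigma(c_0+c),\quad i=1,2,&\text{on }\Sigma,\\
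p-(\sg_\A u\,\nu)\cdot\nu=g\zeta_3-\sigma(c_0+c)H&\text{on }\Sigma,\\
\dt\zeta+(\Lambda\zeta_*,0)+w\cdot\nabla_*\zeta=u&\text{on }\Sigma,\\
J_\Gamma\big(\dt c+w\cdot\nabla_*c+(c_0+c)\dv_\Gamma u\big)=\gamma\,\p_i(J_\Gamma m^{ij}\p_jc)&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
If $E\zeta$ is small in $C^1$, then $\Phi$ is a diffeomorphism onto the region below the graph of $\eta=\zeta_3\circ X_*^{-1}$. A solution of \eqref{ale} then gives a solution of \eqref{euler}.

\section{Main results and discussion}

\subsection{Main results}

On $\Sigma$ we use $B^s=B^s_{2,1}(\Sigma)$, with norm $\sum_NN^s\nm{P_Nf}_{L^2}$. In $\Omega$ we use anisotropic spaces. Let $H^1_N$ be $H^1((-b,0);L^2(\Sigma))$ with norm $\nm f_{L^2}+N^{-1}\nm{\p_3f}_{L^2}$, and let $Z_N=(L^2(\Omega),H^1_N)_{1/4,1}$ be the real interpolation space. Set
\[
\nm f_{Z_N^j}=\sum_{i\le j}N^{j-i}\nm{\p_3^if}_{Z_N},\qquad \nm f_{\Z^j}=\sum_NN^{1/2}\nm{P_Nf}_{Z^j_N},\qquad\Z=\Z^0 .
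\]
The space $\Z$ contains $B^{1/2}_{2,1}(\Omega)$ (Lemma \ref{basic}) and scales in the same way. On a time interval define
\[
\bU=W^{1,1}\Z\cap L^1\Z^2,\qquad\bB^s=W^{1,1}B^s\cap L^1B^{s+1}.
\]
Let $\bS$ be the space of $U=(u,p,\zeta,c)\in\bU\times L^1\Z^1\times\bB^2\times\bB^1$ with $u=0$ on $\Sigma_b$. At a fixed time we use a norm and a seminorm:
\begin{align*}
\mathfrak e=\nm{(u,\zeta,c)}&=\nm u_\Z+\nm\zeta_{B^2}+\nm c_{B^1},\\
\mathfrak s=[(u,\zeta,c)]&=\nm u_\Z+\nm{\zeta_*}_{B^2}+\nm{\nabla_*\zeta_3}_{B^1}+\nm{\nabla_*c}_{B^0}.
\end{align*}
We call $(u^0,\eta^0,c^0)\in\Z\times B^2\times B^1$ \emph{admissible} if $\dv(J\A^Tu^0)=0$, if $u^0_3=0$ on $\Sigma_b$, and, for compact $\Sigma$, if \eqref{mass} holds. Nothing is required of the initial stress or of the tangential velocity at the bottom. All constants below are independent of $\gamma\in[0,\bar\gamma]$.

\begin{main}\label{T1}
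Assume \eqref{hyp}. There is $\varepsilon_0>0$ such that for all admissible data with
\[
\varepsilon:=\nm{u^0}_\Z+\nm{\eta^0}_{B^2}+\nm{c^0}_{B^1}\le\varepsilon_0,
\]
the problem \eqref{ale} has a unique solution $U$ that belongs to $\bS(0,T)$ for every $T<\infty$. It satisfies
\[
\sup_{t\ge0}\mathfrak e(t)+\sup_{n\ge0}\nm U_{\bS(n,n+1)}+\Big(\int_0^\infty\mathfrak s(t)^2dt\Big)^{1/2}\ls\varepsilon .
\]
Moreover, $\mathfrak s(t)+\nm{\zeta_3(t)}_{L^\infty}+\nm{c(t)}_{L^\infty}\to0$ as $t\to\infty$.
\end{main}

\begin{main}\label{T2}
Let $U$ be the solution of Theorem \ref{T1}.
\begin{enumerate}
\item If $\Sigma$ is compact, then $\mathfrak e(t)\ls\varepsilon e^{-\lambda t}$ for some $\lambda>0$ independent of $\gamma$.
\item If $\Sigma=\R^2$ and $\varepsilon':=\varepsilon+\nm{\eta^0}_{L^1}+\nm{c^0}_{L^1}$ is sufficiently small, then
\[
\mathfrak e(t)\ls\varepsilon'(1+t)^{-1/2},\qquad\mathfrak s(t)\ls\varepsilon'(1+t)^{-1}.
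\]
\end{enumerate}
\end{main}

In the next statement a subscript minus indicates half a horizontal derivative less, so that $\nm f_{\bS_-}=\sum_NN^{-1/2}\nm{P_Nf}_\bS$.

\begin{main}\label{T3}
Let $U^\gamma$ denote the solutions of Theorem \ref{T1} for fixed data. Then
\[
\nm{U^\gamma-U^0}_{\bS_-(n,n+1)}\le C_n\,\varepsilon\sqrt\gamma\qquad\text{for all }n\ge0 .
\]
If $\Sigma$ is compact, $C_n$ can be taken independent of $n$.
\end{main}

\begin{remark}\rm
The data of \cite[Theorem 3]{KT} are covered by Theorem \ref{T1}. We need $3/2$ fewer derivatives of $u^0$ and one fewer of $\eta^0$ and $c^0$, and we measure decay in these weaker norms. The indices are critical for the Navier--Stokes scaling $(\mu u(\mu x,\mu^2t),\mu^{-1}\eta(\mu x,\mu^2t),c(\mu x,\mu^2t))$. They are also the lowest $L^2$-based indices for which the surface must be Lipschitz and the concentration bounded. Uniqueness is asserted for the formulation \eqref{ale}. In the original variables, $\mathfrak e$ controls $\eta$ in $W^{1,\infty}\cap H^2$ and $\tilde c-c_0$ in $L^\infty\cap H^1$. The rates in Theorem \ref{T2}(2) are those found in \cite{BN} for constant surface tension.
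\end{remark}

\begin{remark}\rm
For compact $\Sigma$ and $\gamma=0$, none of the three strict inequalities in \eqref{hyp} can be reversed. Indeed, at $u=0$ the quadratic part of $\E$ is $\frac12\int g\eta^2+\sigma_0|\nabla_*\eta|^2+\kappa c^2/c_0$. If one inequality is reversed, this form is negative on some smooth pair with mean zero. After scaling the pair and adding a second-order constant to $c$, we get arbitrarily small data with \eqref{mass} and $\E<0$. The energy identity does not use the signs in \eqref{hyp}, so no solution with these data tends to equilibrium. We do not treat the cases of equality.
\end{remark}

\subsection{Summary of methods and plan of paper}

\textbf{The frame.} At critical regularity $u$ is unbounded near $t=0$, so transport by $u$ is not a perturbation of a dissipation of order one. In Lagrangian coordinates transport disappears, but the tangential displacement is neither smoothed nor damped. Our frame avoids both difficulties: the transport velocity $w$ is bounded and small, and $\zeta_*$ solves a dissipative equation. Choosing a tangential motion to improve the equations is an old idea \cite{DeT,HLS}.

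\textbf{Linear estimates.} In Section \ref{sec_lin} we prove maximal $L^1$ regularity on each frequency block. The Stokes part uses the interpolation method of Da Prato and Grisvard \cite{DG}, as in \cite{DHMT}, together with a lifting of the boundary data (compare \cite{GL}). At high frequency the fluid responds almost statically to the surface. This damps both $\zeta_3$ and $c$ at rate $|k|$, whatever the value of $\gamma$.

\textbf{Nonlinear estimates.} In Section \ref{sec_nl} we bound the nonlinear terms and solve the problem on unit time intervals.

\textbf{Bounds and decay.} In Section \ref{sec_ap} we show that over a unit interval $\mathfrak s$ contracts, up to an error controlled by the viscous dissipation. Combined with $\E$, this gives a discrete Lyapunov functional. The theorems are proved in Section \ref{sec_main}. The appendix contains the facts about function spaces.

\subsection{Definitions and terminology}

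Implicit constants and the rates $\lambda>0$ depend only on $\Sigma,b,g,\sigma,c_0,\bar\gamma$. Time intervals have length at most $1$ unless stated otherwise, and constants do not depend on the length. The norm of $W^{1,1}$ is $\nm{f(0)}+\nm{\dt f}_{L^1}$. For $r\le1$, $P_{\le r}$ is the projection onto $\{|k|\le r\}$.

Tangential stresses are measured in the space $\bT$ with norm
\[
\nm h_\bT=\inf\{\nm W_\bU:\ W|_\Sigma=0,\ \p_3W|_\Sigma=h\}.
\]
Each of our norms satisfies $\nm f=\sum_N\nm{P_Nf}$, and the subscript minus always means that the weight $N^{-1/2}$ is inserted in this sum.

Let $\V_0=\{u\in L^2(\Omega):\dv u=0,\ u_3|_{\Sigma_b}=0\}$ and $\V_1=\{u\in H^1(\Omega):\dv u=0,\ u|_{\Sigma_b}=0\}$. The Stokes operator $A$ on $\V_0$ is the self-adjoint operator of the form $a(u,\varphi)=\frac12\int\sg u:\sg\varphi$ on $\V_1$. We use Korn's inequality \cite[Lemma 2.7]{B1}: $\nm u_{H^1}\ls\nm{\sg u}_{L^2}$ whenever $u|_{\Sigma_b}=0$.

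\section{The linearized problem}\label{sec_lin}

In the first two subsections all functions lie in the range of a single $P_N$, and constants are independent of $N$.

\subsection{The divergence constraint}

Let $\mu=|k|^2/N$. On the Fourier side define
\begin{gather*}
T\phi(x_3)=\int_{-b}^{x_3}e^{-\mu(x_3-s)}\phi(s)\,ds,\qquad \mathcal B\phi=(-ik/N,1)\,T\phi,\\
QR=(-ik/N,1)\big(R_3+T(ik\cdot R_*-\mu R_3)\big).
\end{gather*}
Since $\p_3T=I-\mu T$, we have $\dv\mathcal B\phi=\phi$ and $\mathcal B\phi|_{\Sigma_b}=0$. The kernel of $T$ has mass at most $\min(b,1/\mu)\ls1/N$. Hence
\begin{equation}\label{bog}
\nm{\mathcal B\phi}_{H^1_N}\ls N^{-1}\nm\phi_{L^2},\qquad\nm{\mathcal B\phi}_{Z^2_N}\ls\nm\phi_{Z_N^1},
\end{equation}
and $Q$ is bounded on $L^2$, $H^1_N$ and $Z_N$. Integration by parts gives $QR=\mathcal B\dv R$ if $R_3|_{\Sigma_b}=0$. Direct computation gives $R-QR\in\V_0$ for every $R\in L^2$. Thus $I-Q$ is a projection onto $\V_0$, and it maps $\{R\in H^1_N:R|_{\Sigma_b}=0\}$ onto $\V_1$. By Lemma \ref{basic}(2) it follows that
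\begin{equation}\label{interp}
Z_N\cap\V_0=(\V_0,\V_1)_{1/4,1}
\end{equation}
with uniformly equivalent norms, where $\V_1$ is normed by $N^{-1}\nm{A^{1/2}u}_{L^2}\approx\nm u_{H^1_N}$. We extend $Q$ and $\mathcal B$ to all frequencies block by block.

\subsection{The Stokes problem}

\begin{prop}\label{stokes}
Let $v^0\in\Z\cap\V_0$, $f\in L^1\Z$, $h\in\bT$ and $f_\nu\in L^1B^1$. Let $z\in\bU$ satisfy $z=Qz$ and $z|_{\Sigma_b}=0$. Then the problem
\[
\begin{cases}
\dt u-\Delta u+\nabla p=f,\quad Qu=z&\text{in }\Omega,\\
\p_3u_*+\nabla_*u_3=h,\quad p-2\p_3u_3=f_\nu&\text{on }\Sigma,\\
u|_{\Sigma_b}=0,\quad(I-Q)u(0)=v^0
\end{cases}
\]
has a unique solution in $\bU\times L^1\Z^1$. Its norm is bounded by a constant times the sum of the norms of the data.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Subtracting $z$ from $u$ reduces us to $z=0$. By Lemma \ref{trace}(2), the new data lie in the same spaces.

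Next choose an $\R^2$-valued $W$ with $W|_\Sigma=0$, $\p_3W|_\Sigma=h$ and $\nm W_\bU\le2\nm h_\bT$. Put
\[
\Psi=\chi(Nx_3)\int_0^{x_3}W,\qquad u^W=(\p_3\Psi,-\dv_*\Psi).
\]
The field $u^W$ is solenoidal, vanishes near $\Sigma_b$, and has tangential stress $h$. The operators $W\mapsto N\chi^{(i)}(Nx_3)\int_0^{x_3}W$ are bounded from $L^2$ to $H^1_N$, so $\nm{u^W}_\bU\ls\nm h_\bT$. Subtracting $u^W$ reduces us to $h=0$. Subtracting $Ef_\nu$ from $p$ then reduces us to $f_\nu=0$.

Finally, write $f=\mathbb Pf+\nabla q$, where $\mathbb P$ is the orthogonal projection onto $\V_0$ and $q|_\Sigma=0$. We have $\nm{\nabla_*q}_{H^1_N}\ls\nm f_{L^2}$. Since $\p_3(\mathbb Pf)_3=-\dv_*(\mathbb Pf)_*$, we also have $\nm{(\mathbb Pf)_3}_{H^1_N}\ls\nm f_{L^2}$. Therefore $\nm{\mathbb Pf}_{Z_N}+\nm q_{Z^1_N}\ls\nm f_{Z_N}$. It remains to solve $\dt u+Au=f$ with data in $Z_N\cap\V_0$. Uniqueness for this equation is standard.

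\emph{Step 2: the semigroup.} Let $\pi_l$ be the spectral projection of $N^{-1}A^{1/2}$ onto $[2^l,2^{l+1})$. By \eqref{interp}, $\nm v_{Z_N}\approx\sum_l2^{l/4}\nm{\pi_lv}_{L^2}$ for $v\in\V_0$. On the range of $\pi_l$ we have $\nm{Ae^{-tA}}\le4\rho e^{-\rho t}$, where $\rho=4^lN^2\gtrsim1$. Consequently
\begin{equation}\label{semi}
\sup_{t\ge0}e^{\lambda t}\nm{e^{-tA}v}_{Z_N}+\int_0^\infty\nm{Ae^{-tA}v}_{Z_N}dt\ls\nm v_{Z_N}.
\end{equation}
Duhamel's formula now bounds $\dt u$ and $Au$ in $L^1Z_N$.

\emph{Step 3: elliptic regularity.} Let $Au=F\in Z_N$. The associated pressure is defined by $\int p\phi=a(u,\mathcal B\phi)-\int F\cdot\mathcal B\phi$. Korn's inequality and \eqref{bog} give $\nm u_{H^1}+\nm p_{L^2}\ls N^{-1}\nm F_{L^2}$. Now use, in this order,
\[
\p_3^2u_3=-\dv_*\p_3u_*,\qquad\p_3p=F_3+\Delta u_3,\qquad\p_3^2u_*=\nabla_*p-\Delta_*u_*-F_* .
\]
These identities bound $\p_3^2u$ and $\p_3p$ in $L^2$ by $\nm F_{L^2}$. Thus $N^2u$, $N\p_3u$ and $Np$ are bounded in $H^1_N\subset Z_N$. A second use of the identities gives $\nm u_{Z^2_N}+\nm p_{Z^1_N}\ls\nm F_{Z_N}$.
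\end{proof}

\subsection{Perturbed linear form}

Consider the system
\begin{equation}\label{lin}
\begin{cases}
\dt u-\Delta u+\nabla p=f,\quad Qu=z&\text{in }\Omega,\\
\p_3u_*+\nabla_*u_3+\kappa\nabla_*c=h&\text{on }\Sigma,\\
p-2\p_3u_3-(g-\sigma_0\Delta_*)\zeta_3=f_\nu&\text{on }\Sigma,\\
\dt\zeta+(\Lambda\zeta_*,0)-u=f_\zeta&\text{on }\Sigma,\\
\dt c+c_0\dv_*u_*-\gamma\Delta_*c=f_c+\gamma\dv_*G&\text{on }\Sigma,
\end{cases}
\end{equation}
with $u|_{\Sigma_b}=0$. Its \emph{state} is $Y=(v,\zeta,c)$, where $v=(I-Q)u$. States lie in $\Y=(\Z\cap\V_0)\times B^2\times B^1$. The forcing $F=(f,z,h,f_\nu,f_\zeta,f_c,G)$ lies in
\[
\bF=L^1\Z\times\bU\times\bT\times L^1B^1\times L^1B^2\times L^1B^1\times\bB^0,
\]
where it is understood that $z=Qz$ and $z|_{\Sigma_b}=0$.

\begin{thm}\label{maxreg}
For $Y^0\in\Y$ and $F\in\bF$, the system \eqref{lin} has a unique solution $U\in\bS$ with initial state $Y^0$, and
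\[
\nm U_\bS\ls\nm{Y^0}+\nm F_\bF .
\]
The solution operator commutes with horizontal Fourier projections. In particular the same estimate holds in $\bS_-,\Y_-,\bF_-$.
\end{thm}

\begin{proof}
We work on one block and sum at the end. The unknown $\zeta_*$ appears only in its own equation, and it can be recovered last by Duhamel's formula. Let $N_0\ge2$ be a large constant, to be chosen below.

\emph{Step 1: reductions for $N\ge N_0$.} The function $c^G=-\Delta_*^{-1}\dv_*G$ satisfies $\nm{c^G}_{\bB^1}\ls\nm G_{\bB^0}$. Subtracting it from $c$ removes $G$. This changes $f_c$ by $\dt c^G$, $h$ by $\kappa\nabla_*c^G$, and the initial value by $c^G(0)$. All three changes are bounded independently of $\gamma$, by Lemma \ref{trace}(1) in the case of $h$. So we may assume $G=0$. Set
\[
y=\big(\sqrt{\sigma_0}\,|D|\zeta_3,\ \sqrt{\kappa/c_0}\,c\big),\qquad\T\varphi=\big(\sqrt{\sigma_0}\,|D|\varphi_3,\ -\sqrt{\kappa c_0}\,\dv_*\varphi_*\big)\big|_\Sigma ,
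\]
where $|D|=(-\Delta_*)^{1/2}$. Then $\nm y_{\bB^1}\approx\nm{\zeta_3}_{\bB^2}+\nm c_{\bB^1}$, and the equations for $\zeta_3$ and $c$ read
\begin{equation}\label{yeq}
\dt y+\mathrm{diag}(0,\gamma|k|^2)\,y=\T u+F_y,\qquad\nm{F_y}_{L^1B^1}\ls\nm F_\bF .
\end{equation}
Given $y\in\bB^1$, Proposition \ref{stokes} determines $u=u^F+u^g+u^y$. Here $u^F$ is produced by the data, and $u^g$ by the normal stress $g\zeta_3$. The last part has $u^y(0)=0$ and solves
\[
(\dt u^y,\varphi)+a(u^y,\varphi)=-(y,\T\varphi)_{L^2(\Sigma)}\qquad\text{for }\varphi\in\V_1 .
\]
Note that $\nm{u^g}_\bU\ls N^{-2}\nm y_{\bB^1}$.

\emph{Step 2: the static response.} Define $Sy\in\V_1$ by $a(Sy,\varphi)=(y,\T\varphi)$ for all $\varphi\in\V_1$. Then $M=\T S$ is a Hermitian matrix-valued Fourier multiplier with $(My,y)=a(Sy,Sy)$. The trace estimate $\nm{\T\varphi}_{L^2}\ls N^{1/2}\nm\varphi_{H^1}$ gives
\[
\nm{Sy}_{H^1}\ls N^{1/2}\nm y_{L^2},\qquad M\ls N .
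\]
For a lower bound we use the fields
\begin{equation}\label{test}
\varphi=(\p_3\Psi,-\dv_*\Psi),\qquad\Psi=\chi(Nx_3)(\alpha+x_3\beta),\qquad\varphi|_\Sigma=(\beta,-\dv_*\alpha),
\end{equation}
where $\alpha,\beta:\Sigma\to\R^2$. We can arrange $\T\varphi=y$ with $N^2\nm\alpha_{L^2}+N\nm\beta_{L^2}\ls\nm y_{L^2}$. Then $\nm\varphi_{H^1}\ls N^{-1/2}\nm y_{L^2}$, and
\[
\nm y_{L^2}^2=a(Sy,\varphi)\ls(My,y)^{1/2}N^{-1/2}\nm y_{L^2}.
\]
Hence $M\gtrsim N$. Uniformly on the block and in $\gamma$, the eigenvalues of $\widetilde M=M+\mathrm{diag}(0,\gamma|k|^2)$ are therefore comparable to $N$ and to $N+\gamma N^2$. It follows that
\[
\int_0^\infty\big(\nm{\widetilde Me^{-t\widetilde M}}+N\nm{e^{-t\widetilde M}}\big)dt\ls1,
\]
and so
\begin{equation}\label{ode}
\nm y_{\bB^1}\ls\nm{y(0)}_{B^1}+\nm{\dt y+\widetilde My}_{L^1B^1}.
\end{equation}

\emph{Step 3: the inertial error.} The field $u'=u^y+Sy$ solves $\dt u'+Au'=S\dt y$ with $u'(0)=Sy(0)$. We have $\nm{Sy}_\Z\ls N^{-1/2}\nm{Sy}_{H^1}\ls N^{-1}\nm y_{B^1}$. Proposition \ref{stokes} thus gives $\nm{u'}_\bU\ls N^{-1}\nm y_{\bB^1}$. Equation \eqref{yeq} becomes
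\[
\dt y+\widetilde My=\T u^F+F_y+\T(u'+u^g),\qquad\nm{\T(u'+u^g)}_{L^1B^1}\ls N^{-1}\nm y_{\bB^1}.
\]
If $N_0$ is large, \eqref{ode} and the contraction principle give a unique solution with the required bound.

\emph{Step 4: $N<N_0$.} Horizontal derivatives are now bounded operators and $\gamma\le\bar\gamma$, so we absorb $\gamma\dv_*G$ into $f_c$. Given $(\zeta_3,c)$, solve for $u$ by Proposition \ref{stokes}, and then solve the ordinary differential equations for $(\zeta_3,c)$. On an interval of length $\tau$, Lemma \ref{basic}(4) gives $\nm{u|_\Sigma}_{L^1L^2}\ls\tau^{1/2}\nm u_\bU$. This map is therefore a contraction for $\tau$ less than a fixed constant. Finitely many steps cover the interval.
\end{proof}

\section{Estimates of the nonlinearities}\label{sec_nl}

Let $\mathsf a=I-J\A^T$. By the Piola identity, $\dv(\mathsf au)=\mathsf a_{ji}\p_ju_i$, and $\dv_\A u=0$ is equivalent to $\dv u=\dv(\mathsf au)$. Thus \eqref{ale} is the system \eqref{lin} with $F=\N(U)$, whose components are
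\begin{align*}
f&=(\Delta_\A-\Delta)u-(\nabla_\A-\nabla)p-(u-EV)\cdot\nabla_\A u,\qquad V=u|_\Sigma-(w\cdot\nabla_*)X,\\
z&=Q(\mathsf au)=\mathcal B(\mathsf a_{ji}\p_ju_i),\\
h_i&=(\sg u\,e_3)\cdot e_i-(\sg_\A u\,\nu)\cdot\p_iX+(\sigma'(c_0+c)+\kappa)\p_ic,\\
f_\nu&=(\sg_\A u\,\nu)\cdot\nu-2\p_3u_3-\big(\sigma(c_0+c)m^{ij}\nu-\sigma_0\delta_{ij}e_3\big)\cdot\p_i\p_j\zeta,\\
f_\zeta&=-w\cdot\nabla_*\zeta,\\
f_c&=(1-J_\Gamma)\dt c-J_\Gamma w\cdot\nabla_*c-\big(J_\Gamma(c_0+c)m^{ij}\p_iX-c_0e_j\big)\cdot\p_ju,\\
G&=(J_\Gamma m^{-1}-I)\nabla_*c .
\end{align*}
In $f$ we have used the kinematic equation to replace $\dt\Phi$ by $EV$. Introduce the seminorm
\[
[U]_\bS=\nm u_\bU+\nm{\nabla p}_{L^1\Z}+\nm{\zeta_*}_{\bB^2}+\nm{\nabla_*\zeta_3}_{\bB^1}+\nm{\nabla_*c}_{\bB^0}+\nm{\dt c}_{L^1B^1}.
\]

\begin{thm}\label{nonlin}
If $\nm U_\bS$ and $\nm{\tilde U}_\bS$ are sufficiently small, then
\begin{align}
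\nm{\N(U)}_\bF&\ls\nm U_\bS[U]_\bS,\label{n1}\\
\nm{\N(U)-\N(\tilde U)}_{\bF_-}&\ls(\nm U_\bS+\nm{\tilde U}_\bS)\nm{U-\tilde U}_{\bS_-}.\label{n2}
\end{align}
If $\Sigma=\R^2$ and $r\le1$, then also
\begin{equation}\label{n3}
\nm{P_{\le r}\N(U)}_\bF\ls r\nm U_\bS[U]_\bS .
\end{equation}
\end{thm}

\begin{proof}
We use Lemmas \ref{basic}--\ref{trace} throughout.

\emph{Step 1: coefficients.} The quantities $\A-I$, $J-1$ and $\mathsf a$ are analytic functions of $\nabla E\zeta$ that vanish at $0$. Since $W^{1,1}\Z^1$ is an algebra, their norms there are $O(\nm U_\bS)$. On $\Sigma$ we have $D\Phi=(\p_1X,\p_2X,e_3)$, so all geometric coefficients on $\Sigma$ are analytic functions of $\nabla_*\zeta$. They differ from their equilibrium values by $O(\nm U_\bS)$ in the algebra $W^{1,1}B^1$. By Lemma \ref{comp}, the functions $\sigma(c_0+c)-\sigma_0$ and $\sigma_1(c):=\sigma'(c_0+c)+\kappa$ are $O(\nm U_\bS)$ in $L^\infty B^1$.

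\emph{Step 2: bulk terms.} In $f$, the viscous term is estimated by placing $\nabla u$ in $L^1\Z^1$. The pressure term is estimated by placing $\nabla p$ in $L^1\Z$. We have $u\in L^2\Z^1$ and $V\in L^2B^1$. The convective term is therefore a product of $u-EV\in L^2\Z^1$ and $\nabla_\A u\in L^2\Z$.

For $z$, the second formula and \eqref{bog} give the bound in $L^1\Z^2$. The first formula gives the bound for $z(0)$, and also for $\dt z=Q(\dt\mathsf a\,u+\mathsf a\,\dt u)$, because $\dt\mathsf a\in L^1\Z^1$ and $u\in L^\infty\Z$.

\emph{Step 3: tangential stress.} The viscous part of $h$ is a sum of products of a small coefficient in $W^{1,1}B^1$ and an entry of $\nabla u|_\Sigma$. It is bounded in $\bT$ by Lemma \ref{trace}(2) and (3). The remaining part $\sigma_1(c)\nabla_*c$ is bounded in $L^1B^1$, and its initial value is bounded in $B^0$. Its time derivative is $\nabla_*(\sigma_1(c)\dt c)$, which is bounded in $L^1B^0$. So Lemma \ref{trace}(1) applies.

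\emph{Step 4: other surface terms.} Each term of $f_\nu$, $f_c$, $G$, $f_\zeta$ and $\nabla_*f_\zeta$ is a product of two factors. The first is $O(\nm U_\bS)$ in $L^\infty B^1$. The second is a component of one of
\[
\nabla u|_\Sigma,\quad\nabla_*\zeta,\quad\nabla_*^2\zeta,\quad\nabla_*w,\quad\nabla_*c,\quad\dt c,
\]
and is $O([U]_\bS)$ in $L^1B^1$. For $G$ we also use $W^{1,1}B^1\cdot W^{1,1}B^0\subset W^{1,1}B^0$. This proves \eqref{n1}.

\emph{Step 5: differences and low frequencies.} By Lemma \ref{prod}, each product estimate used above remains valid when one factor and the product are measured in the weaker norms. Differences of the coefficients in the weaker norms are $O(\nm{U-\tilde U}_{\bS_-})$, by their power series and by Lemma \ref{comp}. Telescoping each product gives \eqref{n2}. Finally, every term was bounded by applying Lemma \ref{prod} to a product of two small factors, followed by operators that commute with $P_{\le r}$. The last assertion of that lemma gives \eqref{n3}.
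\end{proof}

\begin{prop}\label{local}
If $Y^0\in\Y$ is sufficiently small, then \eqref{ale} has a solution $U\in\bS(0,1)$ with initial state $Y^0$ and $\nm U_\bS\ls\nm{Y^0}$. On any subinterval, two solutions with the same initial state and with sufficiently small norms in $\bS$ coincide.
\end{prop}

\begin{proof}
Map $U$ to the solution of \eqref{lin} with data $Y^0$ and $\N(U)$. By Theorem \ref{maxreg} and \eqref{n1}, this map preserves a ball of radius $C\nm{Y^0}$ in $\bS$. By \eqref{n2} it is a contraction for the metric of $\bS_-$. The ball is complete in this metric, by Fatou's lemma applied to $\sum_N\nm{P_NU}_\bS$. The same contraction estimate proves uniqueness.
\end{proof}

For these solutions $u=v+Q(\mathsf au)$ at each time, and $u\mapsto Q(\mathsf au)$ has small norm on $\Z$. Hence the state determines $u$, and $\nm u_\Z\approx\nm v_\Z$. In particular $\mathfrak e\approx\nm Y$ and $\mathfrak s\approx[Y]$.

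\section{A priori estimates}\label{sec_ap}

\subsection{Energy-dissipation estimates}

The next identity is that of \cite{KT}. We check that it holds in our frame and at our regularity.

\begin{prop}\label{ed}
A small solution $U\in\bS$ of \eqref{ale} satisfies
\[
\frac{d}{dt}\E+\frac12\int_\Omega|\sg_\A u|^2J+\gamma\int_\Sigma\psi''(c)\,m^{ij}\p_ic\,\p_jc\,J_\Gamma=0 .
\]
If $\Sigma$ is compact, the conditions \eqref{mass} persist in time. Assuming them in that case, we have
\begin{equation}\label{coer}
\E\approx\nm u_{L^2}^2+\nm{\zeta_3}_{H^1}^2+\nm c_{L^2}^2,\qquad\frac d{dt}\E+\lambda\nm u_{H^1}^2\le0 .
\end{equation}
\end{prop}

\begin{proof}
The fields $u$, $c$ and $\nabla_*\zeta$ belong to $W^{1,1}L^2$, and $\nabla_*\zeta$, $c$ are bounded. The fields $p$, $\nabla_\A u$, $\nabla_*c$ and $\dt\zeta$ belong to $L^1H^1$. This justifies the integrations by parts below. Write $\sigma=\sigma(c_0+c)$ and $dS=J_\Gamma dx_*$. The momentum equation gives
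\[
\frac d{dt}\frac12\int_\Omega|u|^2J+\frac12\int_\Omega|\sg_\A u|^2J=\int_\Sigma\big((\sigma H-g\zeta_3)\,u\cdot\nu+\nabla_\Gamma\sigma\cdot u\big)dS .
\]
The surface divergence theorem gives
\[
\int\nabla_\Gamma\sigma\cdot u\,dS=-\int(\sigma-\sigma_0)(\dv_\Gamma u+Hu\cdot\nu)\,dS.
\]
Since $\nu\cdot\dt X=\nu\cdot u$, the first variation formulas read
\[
\frac d{dt}\frac12\int\zeta_3^2J_*=\int\zeta_3\,u\cdot\nu\,dS,\qquad\frac d{dt}\int(J_\Gamma-J_*)=-\int Hu\cdot\nu\,dS .
\]
Finally, $\dt J_\Gamma+\dv_*(J_\Gamma w)=J_\Gamma\dv_\Gamma u$ and $\psi-(c_0+c)\psi'=\sigma-\sigma_0$. Hence
\[
\frac d{dt}\int\psi(c)\,dS=\int\big((\sigma-\sigma_0)\dv_\Gamma u-\gamma\psi''(c)m^{ij}\p_ic\,\p_jc\big)dS .
\]
Adding these equalities with the coefficients in \eqref{energy} proves the identity. On compact $\Sigma$ the same formulas show that $\int\zeta_3J_*$ and $\int(c_0+c)J_\Gamma$ are constant.

The equivalence in \eqref{coer} follows from \eqref{hyp} and the smallness of $\nabla_*\zeta$ and $c$ in $L^\infty$. In the compact case we also use $\nm{\nabla_*\eta}_{L^2}^2\ge\lambda_1\nm\eta_{L^2}^2$. The inequality in \eqref{coer} follows from Korn's inequality.
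\end{proof}

\subsection{Enhanced dissipation estimates}

Let $\bL$ be the map that takes the state at time $0$ to the state at time $1$ for \eqref{lin} with $F=0$.

\begin{lem}\label{obs}
Let $U$ solve \eqref{lin} on $(0,1)$ with $F=0$ and initial state $Y^0$. Then
\[
[U]_\bS\ls[Y^0],\qquad[\bL Y^0]\le\tfrac12[Y^0]+C\nm u_{L^2H^1}.
\]
\end{lem}

\begin{proof}
On the blocks $N\ge2$ we have $[Y^0]\approx\nm{Y^0}$, so the first estimate follows from Theorem \ref{maxreg}. On the block $N=1$, subtract the time-independent quadruple $(0,g\zeta_3^0,\zeta_3^0e_3,c^0)$. The difference has initial state $(v^0,(\zeta_*^0,0),0)$ and forcing
\begin{equation}\label{resid}
f=-g\nabla\zeta_3^0,\qquad h=-\kappa\nabla_*c^0,\qquad f_\nu=-\sigma_0\Delta_*\zeta_3^0,\qquad f_c=\gamma\Delta_*c^0 .
\end{equation}
All of these are $O([Y^0])$, and the first estimate follows.

For the second estimate, apply Theorem \ref{maxreg} on $(t,1)$ and on $(0,1)$ to get
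\[
\nm{P_NY(1)}\ls\int_0^1\nm{P_NY(t)}dt\ls N^{-1}\nm{P_NU}_\bS\ls N^{-1}\nm{P_NY^0}.
\]
Hence $[P_NY(1)]\le\frac12[P_NY^0]$ for all $N$ above a fixed $N_1$.

Now restrict to one of the finitely many blocks $N\le N_1$, and let $d=\nm u_{L^2H^1}$. Fix $0\le\theta\in C_c^\infty(0,1)$ with $\int\theta=1$. Test the momentum equation with $\theta(t)\varphi$, where $\varphi$ is given by \eqref{test}. The boundary term is $\int\kappa\nabla_*c\cdot\beta+\nabla_*(g-\sigma_0\Delta_*)\zeta_3\cdot\alpha$, and the bulk terms are $O(d(\nm\alpha_{L^2}+\nm\beta_{L^2}))$. At every nonzero frequency $g+\sigma_0|k|^2\ge g+\sigma_0\lambda_1>0$. Therefore
\[
\Big\Vert\int\theta\,\nabla_*\zeta_3\,dt\Big\Vert_{L^2}+\Big\Vert\int\theta\,\nabla_*c\,dt\Big\Vert_{L^2}\ls d .
\]
The surface equations give $\zeta_3(t)=\zeta_3^0+O(d)$ and $c(t)=e^{\gamma t\Delta_*}c^0+O(d)$ in $L^2$, and $\gamma|k|^2$ is bounded on this block. Thus $\nabla_*\zeta_3(t)$ and $\nabla_*c(t)$ are $O(d)$ for all $t\in[0,1]$.

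Choose $t_0<1$ with $\nm{u(t_0)}_{H^1}\le d$. The evolution of $(u,\zeta_3,c)$ does not involve $\zeta_*$, so the first estimate on $(t_0,1)$ gives $\nm{u(1)}_\Z\ls d$. Lastly, $\zeta_*(1)=e^{-\Lambda}\zeta_*^0+O(d)$ and $\nm{e^{-\Lambda}}\le e^{-1}<\frac12$. Summing over $N$ completes the proof.
\end{proof}

\subsection{Decay of the linear flow}

On $\Sigma=\R^2$ we write $|Y|=\nm Y+\sup_{r\le1}r^{-1}\nm{P_{\le r}Y}$.

\begin{lem}\label{lindecay}
If $\Sigma$ is compact, the powers of $\bL$ are uniformly bounded on $\Y_-$. If $\Sigma=\R^2$, then
\begin{equation}\label{rates}
(1+n)^{1/2}\nm{\bL^nY}+(1+n)[\bL^nY]\ls|Y| .
\end{equation}
If in addition the components $\zeta_3$ and $c$ of $Y$ vanish, then $|Y|$ may be replaced by $\nm Y$ in \eqref{rates}.
\end{lem}

\begin{proof}
\emph{Step 1: frequencies $|k|\ge r$.} Suppose that $Y$ has frequencies in $\{|k|\ge r\}$, where $0<r\le1$. The quadratic energy
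\[
\E^L=\tfrac12\big(\nm u_{L^2}^2+g\nm{\zeta_3}_{L^2}^2+\sigma_0\nm{\nabla_*\zeta_3}_{L^2}^2+\tfrac\kappa{c_0}\nm c_{L^2}^2\big)
\]
satisfies $\frac d{dt}\E^L\le-a(u,u)$. By Lemma \ref{obs}, for a large constant $C$ the functional $[Y]^2+C\E^L$ decreases by at least $\frac14[Y]^2$ in one step. This functional is comparable to $\nm Y^2\ls r^{-2}[Y]^2$. Hence
\begin{equation}\label{shell}
\nm{\bL^nY}\ls e^{-\lambda r^2n}\nm Y .
\end{equation}

\emph{Step 2: a comparison flow.} Let $\bL_0$ be the time-one map of the flow in which $\zeta_3$ and $c$ are frozen, $u=e^{-tA}v^0$, and $\dt\zeta_*+\Lambda\zeta_*=u_*|_\Sigma$. Let $\Pi$ be the projection onto the components $(v,\zeta_*)$. It commutes with $\bL_0$, and $\nm{\Pi\bL_0^n}\ls e^{-\lambda n}$ by \eqref{semi}.

The difference of the two flows solves \eqref{lin} with zero initial state. Its forcing is \eqref{resid}, together with the terms $u_3|_\Sigma=-\int_{-b}^0\dv_*u_*$ in $f_\zeta$ and $-c_0\dv_*u_*$ in $f_c$. Each of these terms contains a horizontal derivative, so
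\begin{equation}\label{LL0}
\nm{P_{\le r}(\bL-\bL_0)Y}\ls r\nm{P_{\le r}Y}.
\end{equation}
If $\Sigma$ is compact, it follows that $\bL=\bL_0$ on the zero mode. Applying \eqref{shell} to the other modes, block by block, proves the first assertion.

\emph{Step 3: the case $\Sigma=\R^2$.} We use the identities
\[
\bL^n-\bL_0^n=\sum_{j<n}\bL_0^{n-1-j}(\bL-\bL_0)\bL^j=\sum_{j<n}\bL^{n-1-j}(\bL-\bL_0)\bL_0^j .
\]
Let $Y$ have frequencies in $\{r/2\le|k|\le r\}$. Apply $\Pi$ to the first identity and use \eqref{shell} and \eqref{LL0}. After decreasing $\lambda$, we obtain
\[
[\bL^nY]\ls\nm{\Pi\bL^nY}+r\nm{\bL^nY}\ls(e^{-\lambda n}+re^{-\lambda r^2n})\nm Y .
\]
For general $Y$, the part in this shell has norm at most $r|Y|$. Summing over dyadic $r\le1$, and using \eqref{shell} for $|k|\ge1$, gives \eqref{rates}.

If $Y=\Pi Y$, then $|(\bL-\bL_0)\bL_0^jY|\ls e^{-\lambda j}\nm Y$ by \eqref{LL0}. The second identity and \eqref{rates} then give the last assertion.
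\end{proof}

\section{Proof of main results}\label{sec_main}

Write $Y_n=Y(n)$, $e_n=\nm{Y_n}$ and $s_n=[Y_n]$. Admissibility says that $Qu^0=Q(\mathsf au^0)$. The initial state $Y_0=((I-Q)u^0,\eta^0e_3,c^0)$ therefore yields $u(0)=u^0$, and $e_0\ls\varepsilon$.

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\delta$ be a small constant. Suppose that the solution exists on $[0,n]$ and that $e_j\le\delta$ for $j\le n$. Proposition \ref{local} extends it to $[n,n+1]$, where $\nm U_\bS\ls e_n$. Let $U^L$ be the solution of \eqref{lin} on this interval with $F=0$ and initial state $Y_n$. Theorem \ref{maxreg}, \eqref{n1} and Lemma \ref{obs} give
\[
\nm{U-U^L}_\bS\ls e_n[U]_\bS,\qquad[U]_\bS\ls s_n+e_n[U]_\bS .
\]
For small $\delta$ we conclude that
\begin{equation}\label{step}
[U]_\bS\ls s_n,\qquad\nm{U-U^L}_\bS\ls e_ns_n .
\end{equation}
Let $d_n=\nm u_{L^2(n,n+1;H^1)}$. Lemma \ref{obs} and \eqref{step} imply
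\[
s_{n+1}\le\tfrac12s_n+Cd_n+Ce_ns_n\le\tfrac34s_n+Cd_n .
\]
Hence $s_{n+1}^2\le\frac34s_n^2+Cd_n^2$. By \eqref{coer}, $d_n^2\ls\E(n)-\E(n+1)$. So for a large constant $C_1$, the functional $\mathcal L_n=s_n^2+C_1\E(n)$ satisfies
\begin{equation}\label{lyap}
\mathcal L_{n+1}\le\mathcal L_n-\tfrac14s_n^2,\qquad\mathcal L_n\approx e_n^2 .
\end{equation}
The equivalence again comes from \eqref{coer}. It follows that $e_{n+1}\ls\varepsilon$, with a constant independent of $n$. If $\varepsilon_0$ is small, then $e_{n+1}\le\delta$ and the induction closes.

Summing \eqref{lyap} gives $\sum s_n^2\ls\varepsilon^2$. Together with \eqref{step}, this proves the stated bound and $\mathfrak s(t)\to0$. If $\Sigma$ is not compact, then for small $r$
\[
\nm{(\zeta_3,c)}_{L^\infty}\ls r^{1/2}\mathfrak e+r^{-1}\mathfrak s ,
\]
so the left side tends to zero. For compact $\Sigma$ this follows from Theorem \ref{T2}(1), proved next.

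For uniqueness, suppose that another solution in $\bS$ agrees with $U$ up to time $t_1$. Its norm in $\bS(t_1,t_1+\tau)$ tends to $\mathfrak e(t_1)$ as $\tau\to0$, and is therefore small for small $\tau$. By Proposition \ref{local} the two solutions agree beyond $t_1$. Since both are continuous in time, they agree for all times.
\end{proof}

\subsection{Decay}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Sigma$ be compact. By \eqref{mass}, $\int\zeta_3J_*=0$ and
\[
\int cJ_\Gamma=-c_0\int(J_\Gamma-J_*)=O(\nm{\nabla_*\zeta_3}_{L^2}^2).
\]
Poincar\'e's inequality then gives $e_n\ls s_n$. By \eqref{lyap}, $\mathcal L_n$ decays geometrically, which proves (1).

Now let $\Sigma=\R^2$. By Theorem \ref{maxreg}, \eqref{n3} and \eqref{step}, we have $Y_{n+1}=\bL Y_n+R_n$ with $|R_n|\ls e_ns_n$. Thus
\[
Y_n=\bL^nY_0+\sum_{j<n}\bL^{n-1-j}R_j .
\]
We have $\nm{\Pi Y_0}\ls\varepsilon$, and $|(I-\Pi)Y_0|\ls\varepsilon'$ by Bernstein's inequality. Set $K_n=\max_{j\le n}\big((1+j)^{1/2}e_j+(1+j)s_j\big)$. For $\vartheta\in\{\frac12,1\}$,
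\[
\sum_{j<n}(n-j)^{-\vartheta}(1+j)^{-3/2}\ls(1+n)^{-\vartheta}.
\]
Lemma \ref{lindecay} therefore gives $K_n\le C\varepsilon'+CK_{n-1}^2$. For small $\varepsilon'$, induction yields $K_n\le2C\varepsilon'$. Intermediate times are covered by Proposition \ref{local} and \eqref{step}.
\end{proof}

\subsection{The limit of vanishing diffusion}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $e_n$ now denote the sum of the norms of the two states at time $n$, and put $D_n=\nm{Y^\gamma_n-Y^0_n}_{\Y_-}$. We regard $U^\gamma$ as a solution of the problem with zero diffusivity and with the additional forcing $\varrho=\gamma\p_i(J_\Gamma m^{ij}\p_jc^\gamma)$ in $f_c$.

On $(n,n+1)$, the equation for $c^\gamma$ gives $\nm\varrho_{L^1B^1}\ls e_n$, while the definition of $\varrho$ gives $\nm\varrho_{L^1B^0}\ls\gamma e_n$. Hence $\nm\varrho_{L^1B^{1/2}}\ls\sqrt\gamma\,e_n$. Theorem \ref{maxreg} and \eqref{n2} now imply
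\begin{gather*}
\nm{U^\gamma-U^0}_{\bS_-(n,n+1)}\ls D_n+\sqrt\gamma\,e_n,\\
\nm{Y^\gamma_{n+1}-Y^0_{n+1}-\bL(Y^\gamma_n-Y^0_n)}_{\Y_-}\ls e_n(D_n+\sqrt\gamma),
\end{gather*}
where $\bL$ is taken with zero diffusivity. Since $D_0=0$, the first claim follows by induction.

If $\Sigma$ is compact, Lemma \ref{lindecay} gives $D_n\ls\sum_{j<n}e_j(D_j+\sqrt\gamma)$. Theorem \ref{T2} gives $\sum e_j\ls\varepsilon$. Therefore $\sup_nD_n\ls\varepsilon\sqrt\gamma$.
\end{proof}

\appendix
\section{Analytic tools}

\subsection{The anisotropic spaces}

\begin{lem}\label{basic}
The following hold uniformly in $N$.
\begin{enumerate}
\item We have $\nm f_{L^2}\ls\nm f_{Z_N}\ls\nm f_{L^2}^{3/4}\nm f_{H^1_N}^{1/4}$ and $\sup_{x_3}\nm f_{L^2(\Sigma)}\ls N^{1/2}\nm f_{H^1_N}$. If $N\le N'$, then $\nm f_{Z_{N'}}\le\nm f_{Z_N}\le(N'/N)^{1/4}\nm f_{Z_{N'}}$.
\item The space $Z_N$ is unchanged if $H^1_N$ is replaced in its definition by the subspace of functions that vanish on $\Sigma_b$.
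\item For $j=1,2$, the trace maps $\Z^j$ to $B^j$, and $E$ maps $B^j$ to $\Z^j$. Moreover $\Z^1\subset H^1\cap C_b$ and $B^{1/2}_{2,1}(\Omega)\subset\Z$.
\item We have $\nm u_{L^2\Z^1}\ls\nm u_\bU$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from the definitions and the one-dimensional Sobolev inequality. Item (2) is the standard fact that real interpolation between $L^2$ and $H^1$ of order less than $1/2$ does not see a Dirichlet condition \cite{Gr}. Uniformity follows by rescaling $x_3$ by $N$ and localizing near the endpoint.

All of (3) except the last inclusion follows from (1) and Bernstein's inequality. For the last inclusion let $\alpha=\nm f_{L^2}$ and $\beta=\nm f_{H^1}$. Then
\[
\nm f_\Z\ls\sum_NN^{1/2}\min(\alpha,\beta/N)^{3/4}(\beta/N)^{1/4}\ls(\alpha\beta)^{1/2}.
\]
This inequality implies $(L^2,H^1)_{1/2,1}\subset\Z$.

For (4), apply Taylor's formula with step $\pm1/\rho$, where $\rho\ge4/b$ and the sign is selected by a fixed partition of unity on $(-b,0)$. This gives $\p_3f=\rho T_1f+\rho^{-1}T_2\p_3^2f$, with $T_1,T_2$ uniformly bounded on $L^2$ and on $H^1_N$. Optimizing in $\rho$ yields $\nm f_{Z^1_N}^2\ls\nm f_{Z_N}\nm f_{Z^2_N}$. Now integrate in time and sum over $N$.
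\end{proof}

\subsection{Product estimates}

\begin{lem}\label{prod}
If $s,s'\le1$ and $s+s'>0$, then $B^s\cdot B^{s'}\subset B^{s+s'-1}$. In $\Omega$ we have
\[
\Z^1\cdot\Z\subset\Z,\qquad\Z^1\cdot\Z^1\subset\Z^1 .
\]
These two inclusions remain true if the product and either one of the factors are given the subscript minus. If $\Sigma=\R^2$ and $P_{\le r}$ is applied to the product, each of the corresponding bounds gains a factor $r$.
\end{lem}

\begin{proof}
Let $\phi=P_K\phi$ and $f=P_Lf$. Let $N_*$ and $N^*$ be the smallest and the largest of $K,L,N$. Then $P_N(\phi f)=0$ unless the two largest are comparable, and Bernstein's inequality gives
\begin{equation}\label{bern}
\nm{P_N(\phi f)}_{L^2(\Sigma)}\ls N_*\nm\phi_{L^2(\Sigma)}\nm f_{L^2(\Sigma)}.
\end{equation}
The first assertion follows by summation.

In $\Omega$, the map $f\mapsto P_N(\phi P_Lf)$ has norm $\ls N_*K^{1/2}\nm\phi_{H^1_K}$ both on $L^2$ and on $H^1_{N^*}$. To see this, apply \eqref{bern} at each height and use Lemma \ref{basic}(1). We take the supremum in $x_3$ on $\phi$, except in the term $\p_3\phi\,f$, where we take it on $f$. Interpolation and Lemma \ref{basic}(1) then give
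\[
\nm{P_N(\phi f)}_\Z\ls\Big(\frac{N^*}N\Big)^{1/4}\frac{N_*N^{1/2}}{KL^{1/2}}\nm\phi_{\Z^1}\nm f_\Z .
\]
The prefactor is bounded if $N\approx N^*$, and it is $O((N/K)^{5/4})$ if $N\ll K\approx L$. Its sum over $N$ is therefore bounded. This remains true after multiplication by $(N^*/N)^{1/2}$, which accounts for the subscript minus. The estimates in $\Z^1$ follow from the Leibniz rule. Finally, on $\R^2$ the bound \eqref{bern} holds for $P_{\le r}$ with $r$ in place of $N_*=1$.
\end{proof}

\begin{lem}\label{comp}
Let $\Theta$ be $C^2$ near $0$ with $\Theta(0)=0$, and let $c,c'$ be small in $B^1$. Then
\[
\nm{\Theta(c)}_{B^1}\ls\nm c_{B^1},\qquad\nm{\Theta(c)-\Theta(c')}_{B^{1/2}}\ls\nm{c-c'}_{B^{1/2}}.
\]
\end{lem}

\begin{proof}
First and second differences satisfy $|\delta_h^2\Theta(c)|\ls|\delta_h^2c|+|\delta_hc|^2$. The description of Besov norms by differences then gives $\nm{\Theta(c)}_{B^1}\ls\nm c_{B^1}+\nm c_{B^{1/2}_{4,2}}^2$, and $B^1\subset B^{1/2}_{4,2}$ in two dimensions.

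Next, $\Theta(c)-\Theta(c')=(\Theta'(0)+\phi)(c-c')$ with $\phi$ bounded in $H^1\cap L^\infty$. Such a $\phi$ is a multiplier of $B^{1/2}$, by Bony's decomposition \cite[Chapter 2]{BCD}. Indeed, the paraproduct $T_\phi f$ and the remainder are bounded by $\nm\phi_{L^\infty}\nm f_{B^{1/2}}$. The other paraproduct is bounded by $\nm\phi_{H^1}\sum_{L\le N}N^{-1/2}L\nm{P_Lf}_{L^2}\ls\nm\phi_{H^1}\nm f_{B^{1/2}}$.
\end{proof}

\subsection{Boundary data}

\begin{lem}\label{trace}
The following hold.
\begin{enumerate}
\item $W^{1,1}B^{-1}\cap L^1B^1\subset\bT$. In particular $\bB^0\subset\bT$.
\item $\nm{\nabla u|_\Sigma}_\bT\ls\nm u_\bU$.
\item $\nm{\phi h}_\bT\ls\nm\phi_{W^{1,1}B^1}\nm h_\bT$.
\end{enumerate}
The variants in Lemma \ref{prod}, for the subscript minus and for $P_{\le r}$, also hold in {\rm(3)}.
\end{lem}

\begin{proof}
For (1) take $W=x_3Eh$, and note that $\nm{P_NW}_{\Z^j}\ls N^{j-1}\nm{P_Nh}_{L^2}$.

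For $0<s\le1$, the dilation $f\mapsto f(\cdot,sx_3)$ has norm at most $s^{-1/2}$ on $L^2$ and on $H^1_N$, and hence on $Z_N$. For (2) we may therefore take $W=2\big(u-u(\cdot,x_3/2)\big)$ for the derivative $\p_3u$. For $\p_iu$ with $i=1,2$, take $W=\sum_Nx_3\chi(Nx_3)P_N\p_iu$.

For (3), let $W$ be a lift of $h$. Then $(E\phi)W$ is a lift of $\phi h$, and $E\phi\in W^{1,1}\Z^1$. By Lemma \ref{prod}, all terms in the $\bU$ norm of $(E\phi)W$ are controlled except $(\nabla^2E\phi)W$. We write this term as
\[
(x_3\nabla^2E\phi)\,\frac W{x_3},\qquad\frac W{x_3}=\int_0^1(\p_3W)(\cdot,sx_3)\,ds .
\]
The definition of $E$ gives $\nm{x_3\nabla^2E\phi}_\Z\ls\nm\phi_{B^1}$. The dilation bound gives $\nm{W/x_3}_{\Z^1}\ls\nm W_{\Z^2}$. One more application of Lemma \ref{prod} completes the proof.
\end{proof}

\end{document}
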